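\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Fh}{\widehat{F}}

\begin{document}
\title{Rank moments and Gaussian lattice sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann, Garvan, and Mahlburg proved that the generating functions for Andrews' marked Durfee symbols are quasimock theta functions. We give a short proof from first principles. Inserting a Gaussian factor into the partial fraction expansion of the rank generating function produces a lattice sum that is visibly modular, and one Poisson summation evaluates the error. No Mordell integrals, transformation laws for Appell functions, or crank identities are needed. The same device gives their congruences for the full rank modulo $t$, with no restriction on $t$.
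\end{abstract}
\maketitle

\section{Introduction and Statement of results}

Much of what is known about the arithmetic of partitions comes from the modularity of generating functions. The basic example is
\[
\sum_{n\geq 0}p(n)\,q^{n-\frac1{24}}=\frac{1}{\eta(z)},
\]
where $\eta(z):=q^{\frac1{24}}\prod_{n\geq1}(1-q^n)$, $q:=e^{2\pi iz}$, and $z=x+iy$ lies in the upper half-plane. When partitions are sorted by finer statistics, one often meets series that become modular only after a non-holomorphic correction. Their transformation laws are usually hard to establish. In this paper we show that for Dyson's rank they follow in the same way as for Eisenstein series, by writing down a sum over a lattice.

The \emph{rank} of a partition is obtained by subtracting the number of parts from the largest part. Let $N(m,n)=N(-m,n)$ count the partitions of $n$ of rank $m$. We start from the classical formula (see \cite{AS} and \cite[Section 1]{BGM})
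\begin{equation}\label{eq:rank}
R(w;q):=\sum_{n\geq0}\sum_{m\in\Z}N(m,n)\,w^mq^n
=\frac{(1-w)\,q^{\frac1{24}}}{\eta(z)}\sum_{m\in\Z}\frac{(-1)^mq^{\frac m2(3m+1)}}{1-wq^m}.
\end{equation}
Atkin and Garvan \cite{AG} studied the moments $N_{2k}(n):=\sum_m m^{2k}N(m,n)$. Andrews \cite{An} then found that the symmetrized moments
\[
\eta_{2k}(n):=\sum_{m\in\Z}\binom{m+k-1}{2k}N(m,n)
\]
count the \emph{$(k+1)$-marked Durfee symbols} of size $n$. Set
\[
R_{k+1}(q):=\sum_{n\geq0}\eta_{2k}(n)\,q^n .
\]

As in \cite{BGM}, a \emph{quasimodular form} is a linear combination of derivatives of modular forms, with poles allowed at the cusps. A \emph{quasimock theta function} differs by a quasimodular form from a linear combination of derivatives of holomorphic parts of weak Maass forms. Write $\delta:=\frac1{2\pi i}\frac{\partial}{\partial z}$. Our goal is a simple proof of the main result of Bringmann, Garvan, and Mahlburg \cite[Theorem 1.1]{BGM}.

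\begin{theorem}\label{thm:main}
For every $k\geq1$, the series $q^{-1}R_{k+1}(q^{24})$ is a quasimock theta function. More precisely, there is a weak Maass form $\mathcal M$ of weight $\frac32$ on $\Gamma_0(576)$ with character $\chi_{12}:=\leg{12}{\cdot}$, and there are polynomials $P_k$ of degree $k-1$, such that
\[
q^{-1}R_{k+1}(q^{24})-P_k(\delta)\mathcal M^+
\]
is quasimodular. Here $\mathcal M^+$ denotes the holomorphic part of $\mathcal M$.
\end{theorem}

\begin{remark}
The leading term $\delta^{k-1}\mathcal M^+$ has weight $2k-\frac12$. For $k=0$ the series is just $1/\eta(24z)$.
\end{remark}

The original proof is an induction. Its base case is Bringmann's theorem on $R_2$ \cite{B1}, which requires a long analysis of residues and Mordell integrals. Its inductive step uses the rank-crank PDE and the quasimodularity of the crank moments \cite{AG}. The shortest route that we know in the later literature starts instead from Zwegers' completed Appell functions \cite{Zw}. Bringmann and Zwegers \cite{BZ} explained the PDE by noting that a heat operator kills the non-holomorphic part of the completion, and Bringmann \cite{B3} recovered the base case from its Taylor expansion. Related treatments are \cite{BMR, BPI} and, for $k$-ranks, \cite{JJ}. On this route the difficulty lies in Zwegers' transformation laws, which come from comparing the elliptic and modular behavior of a Lerch sum, a Mordell integral, and a series of error functions.

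We use none of these results. They are replaced by the identity
\begin{equation}\label{eq:split}
\frac{e^{TX}}{X}=\frac1X+\int_0^Te^{sX}\,ds .
\end{equation}
With $w=e^{2\pi iu}$, formula \eqref{eq:rank} is a sum of fractions $1/(u^2-\lambda^2)$ over $\lambda\in\Z z+\Z$. We apply \eqref{eq:split} to each of them with $T=\frac{3\pi}{2y}$. The left side then sums to a function of the lattice alone, and the integral sums to a period integral of $\eta$ against a heat kernel (Proposition \ref{prop:lattice}). This one formula gives the completion, its modularity, and the fact that the heat operator kills the correction.

The splitting \eqref{eq:split} is the classical device of Riemann and Ewald. The closest antecedent of our formula is the work of Eguchi and Sugawara \cite{ES}, who wrote completed Appell functions as lattice sums with Gaussian damping. Their Gaussian has the shape $e^{-T(u+\lambda)^2}$. Ours is $e^{T(u^2-\lambda^2)}$, and this choice makes the correction a single integral of $\eta$ that is holomorphic in $u$. The use of the heat operator is due to \cite{BZ}, and the correction of Taylor coefficients by $E_2$ is standard (see \cite{B3}).

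The method also applies to congruences. Let $NF_k(r,t;n)$ count the $k$-marked Durfee symbols of size $n$ whose full rank, in the sense of \cite{An}, is $r$ modulo $t$.

\begin{theorem}\label{thm:cong}
Let $t,j\geq1$ and $k\geq2$, and let $Q\geq5$ be prime. There are infinitely many arithmetic progressions $An+B$, none contained in another, such that for all $r$
\[
NF_k(r,t;An+B)\equiv0\pmod{Q^j}.
\]
\end{theorem}

For odd $t$ prime to $Q$ this is \cite[Theorem 1.2]{BGM} (and \cite{B1} for $k=2$). The case $t=1$ gives congruences for $\eta_{2k-2}(n)$. Our proof avoids the twisted moment functions of \cite{BGM}, because modulo $Q^j$ everything reduces to ordinary ranks. Garvan \cite{Ga} noted a reduction of this kind for the smallest parts function.

Section \ref{sec:prelim} collects the classical facts that we need. The lattice formula is derived in Section \ref{sec:lattice}, and Theorem \ref{thm:main} is deduced from it in Section \ref{sec:main}. Section \ref{sec:cong}, which is not needed for Theorem \ref{thm:main}, contains the proof of Theorem \ref{thm:cong}.

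\section{Weak Maass forms and quasimodular forms}\label{sec:prelim}

Let $\kappa\in\frac12+\Z$, and let $\epsilon_d$ be $1$ or $i$ according as $d\equiv1$ or $3\pmod 4$. A \emph{weak Maass form} of weight $\kappa$ and character $\chi$ on $\Gamma\subset\Gamma_0(4)$ is a smooth function $g$ that satisfies
\[
g\left(\frac{az+b}{cz+d}\right)=\leg cd\epsilon_d^{-2\kappa}\chi(d)(cz+d)^\kappa g(z)
\qquad\text{for }\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Gamma,
\]
is killed by $\Delta_\kappa=-4y^{2-\kappa}\partial_z\,y^\kappa\partial_{\bar z}$, and grows at most linear exponentially at the cusps. Its \emph{holomorphic part} is what remains of its Fourier expansion after removing the terms that involve $\Gamma(1-\kappa;v):=\int_v^\infty e^{-s}s^{-\kappa}ds$.

Euler's pentagonal number theorem says that
\begin{equation}\label{eq:euler}
\eta(z)=\sum_{m\in\Z}(-1)^mq^{\frac{(6m+1)^2}{24}}=\sum_{r\geq1}\chi_{12}(r)\,q^{\frac{r^2}{24}},
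\end{equation}
and $\eta(24z)$ is modular of weight $\frac12$ on $\Gamma_0(576)$ with character $\chi_{12}$. Let $E_2,E_4,E_6$ be the normalized Eisenstein series. We have
\begin{equation}\label{eq:classical}
\eta\left(-\tfrac1z\right)=\sqrt{-iz}\,\eta(z),\qquad
E_2\left(-\tfrac1z\right)=z^2E_2(z)+\frac{6z}{\pi i}.
\end{equation}

\begin{lemma}\label{lem:X}
The space $\mathcal X:=\eta^{-1}\C[E_2,E_4,E_6]$ is stable under $\delta$. If $g\in\mathcal X$, then $g(24z)$ is quasimodular.
\end{lemma}

\begin{proof}
Let $f$ be a level one modular form of weight $b$. Recall that $\delta f-\frac b{12}E_2f$ is again a modular form, that $\delta E_2=\frac1{12}(E_2^2-E_4)$, and that $\delta\eta=\frac1{24}E_2\eta$. Thus
\[
\delta\left(\frac{E_2^af}{\eta}\right)-\frac{a+b-\frac12}{12}\cdot\frac{E_2^{a+1}f}{\eta}
\]
lies in $\mathcal X$ and has degree at most $a$ in $E_2$. Since $a+b\neq\frac12$, induction on $a$ shows that the derivatives of the functions $f/\eta$ span $\mathcal X$.
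\end{proof}

\section{A Gaussian lattice sum}\label{sec:lattice}

Throughout we put
\[
T:=\frac{3\pi}{2y},\qquad \Lambda:=\Z z+\Z,\qquad \lambda:=mz+n,\qquad \varepsilon(\lambda):=(-1)^{m+n+mn}.
\]
Since $\varepsilon(\lambda)=1$ exactly when $\lambda\in2\Lambda$, this sign does not depend on a basis of $\Lambda$. Let $\alpha\in\R$ and $\mu:=\lambda+\alpha$; only $\alpha=0$ is needed for Theorem \ref{thm:main}. The reason for our choice of $T$ is that $T(\mu^2-|\mu|^2)=3\pi im\mu$, so that
\begin{equation}\label{eq:phase}
(-1)^{m+n}q^{\frac{3m^2}2}e^{-T\mu^2}=\varepsilon(\lambda)\,e^{-3\pi im\alpha}\,e^{-T|\mu|^2}.
\end{equation}
For $0<s\leq T$ we also have the bound
\begin{equation}\label{eq:bound}
\Big|q^{\frac{3m^2}2}e^{-s\mu^2}\Big|\leq e^{-\frac{3\pi m^2y}{2}}\,e^{-s(mx+n+\alpha)^2},
\end{equation}
and so we may define
\[
\Theta_\alpha(s):=\sum_{m,n\in\Z}(-1)^{m+n}q^{\frac{3m^2}2}e^{-s\mu^2}.
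\]

\begin{lemma}\label{lem:theta}
For $0<s\leq T$ we have
\[
\Theta_\alpha(s)=2\sqrt{\frac\pi s}\,\eta(z)\sum_{r\geq1}\chi_{12}(r)\cos(\pi r\alpha)\,q^{-\frac{r^2}{24}}e^{-\frac{\pi^2r^2}{4s}}.
\]
In particular, $\Theta_0(s)=2\sqrt{\pi/s}\;\eta(z)\,\eta\left(\frac{3\pi i}s-z\right)$.
\end{lemma}

\begin{proof}
For $\xi\in\C$, Poisson summation gives
\[
\sum_{n\in\Z}(-1)^ne^{-s(\xi+n)^2}=\sqrt{\frac\pi s}\sum_{r\text{ odd}}e^{\pi ir\xi-\frac{\pi^2r^2}{4s}}.
\]
Taking $\xi=mz+\alpha$ and completing the square, we get
\[
\Theta_\alpha(s)=\sqrt{\frac\pi s}\sum_{r\text{ odd}}e^{\pi ir\alpha}q^{-\frac{r^2}{24}}e^{-\frac{\pi^2r^2}{4s}}\sum_{m\in\Z}(-1)^mq^{\frac{(6m+r)^2}{24}}.
\]
This converges absolutely, as $\frac{\pi^2}{4s}>\frac{\pi y}{12}$. The inner sum is even in $r$ and changes sign under $r\mapsto r+6$. It therefore vanishes for $r=3$, and by \eqref{eq:euler} it equals $\chi_{12}(r)\eta(z)$ for all odd $r$.
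\end{proof}

Now define
\begin{align*}
F(u;z)&:=\frac{\pi}{\sin(\pi u)}\,q^{-\frac1{24}}R\left(e^{2\pi iu};q\right),\\
K(u;z)&:=(-iz)^{-\frac12}e^{\frac{3\pi iu^2}{z}},\\
\Fh(u;z)&:=F(u;z)-\frac{i}{\sqrt3}\int_{-\bar z}^{i\infty}\eta(\tau)\,\partial_uK(u;z+\tau)\,d\tau .
\end{align*}
Note that $\partial_uK=\frac{6\pi iu}{z}K$, and that the integral is entire in $u$.

\begin{prop}\label{prop:lattice}
For $u\notin\Lambda$ we have
\[
\Fh(u;z)=\frac{e^{Tu^2}}{\eta(z)}\sum_{\lambda\in\Lambda}\varepsilon(\lambda)\,e^{-T|\lambda|^2}\,\frac{u}{u^2-\lambda^2}.
\]
\end{prop}

\begin{proof}
By \eqref{eq:rank},
\begin{equation}\label{eq:pf}
\eta(z)F(u;z)=\sum_{m\in\Z}\frac{(-1)^m\,\pi\,q^{\frac{3m^2}2}}{\sin\pi(u+mz)}
=\sum_{m,n\in\Z}(-1)^{m+n}q^{\frac{3m^2}2}\frac{u}{u^2-\lambda^2}.
\end{equation}
Here we inserted $\frac{\pi}{\sin\pi\xi}=\sum_n\frac{(-1)^n}{\xi+n}$ and averaged the terms $\pm\lambda$, which makes the double series absolutely convergent. Take $X=u^2-\lambda^2$ in \eqref{eq:split}, multiply by $(-1)^{m+n}q^{3m^2/2}u$, and sum. By \eqref{eq:phase} the result is
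\[
e^{Tu^2}\sum_{\lambda\in\Lambda}\varepsilon(\lambda)\,e^{-T|\lambda|^2}\frac{u}{u^2-\lambda^2}
=\eta(z)F(u;z)+u\int_0^Te^{su^2}\Theta_0(s)\,ds .
\]
The sum and integral may be exchanged because, by \eqref{eq:bound}, the absolute values of the terms of $\Theta_0(s)$ add up to $O(s^{-1/2})$. By Lemma \ref{lem:theta}, the last term is $\eta(z)$ times
\[
2\sqrt\pi\,u\int_0^T s^{-\frac12}e^{su^2}\eta\left(\tfrac{3\pi i}s-z\right)ds
=-2\sqrt3\,\pi i\,u\int_{-\bar z}^{i\infty}\frac{\eta(\tau)\,e^{\frac{3\pi iu^2}{z+\tau}}}{(-i(z+\tau))^{\frac32}}\,d\tau,
\]
where we substituted $\tau=\frac{3\pi i}s-z$. This is $\Fh-F$.
\end{proof}

For a function $\phi(u;z)$, write $\phi^*(u;z):=K(u;z)\,\phi\left(\frac uz;-\frac1z\right)$.

\begin{corollary}\label{cor:trans}
The function $\eta\Fh$ has period $1$ in $z$, and $\Fh^*=i\Fh$.
\end{corollary}

\begin{proof}
The map $z\mapsto z+1$ changes neither $\Lambda$ nor $T$. The map $(u,z)\mapsto(\frac uz,-\frac1z)$ divides $u$ and $\Lambda$ by $z$ and multiplies $T$ by $|z|^2$. It therefore multiplies the lattice sum by $z$, and replaces $Tu^2$ by $Tu^2\bar z/z=Tu^2-3\pi iu^2/z$. Now apply \eqref{eq:classical}.
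\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $W(u;z):=\eta(z)\,e^{-\frac{\pi^2}2E_2(z)u^2}$. By \eqref{eq:classical} we have $W(\frac uz;-\frac1z)=-izK(u;z)W(u;z)$, and so for any $\phi$
\begin{equation}\label{eq:W}
(W\phi)\left(\tfrac uz;-\tfrac1z\right)=-iz\,W(u;z)\,\phi^*(u;z).
\end{equation}
We apply this twice. Write
\[
F(u;z)=\sum_{j\geq0}F_j(z)\,u^{2j-1}
\]
near $u=0$. Each $\eta F_j$ is a power series in $q$, convergent for $|q|<1$. Since $N_2(n)=2\eta_2(n)$, we have
\[
F_0=\frac1\eta,\qquad F_1=\frac{\pi^2}{6\eta}-4\pi^2q^{-\frac1{24}}R_2(q).
\]

\subsection{The weak Maass form}
Denote the coefficient of $u$ in $W\Fh$ by $-4\pi^2\eta M$. The definition of $\Fh$ gives $M=M^++M^-$, where
\begin{align*}
M^+(z)&=q^{-\frac1{24}}R_2(q)-\frac1{24\eta(z)}+\frac{E_2(z)}{8\eta(z)},\\
M^-(z)&=\frac{i\sqrt3}{2\pi}\int_{-\bar z}^{i\infty}\frac{\eta(\tau)\,d\tau}{(-i(z+\tau))^{\frac32}}
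=-\frac1{4\sqrt\pi}\sum_{r\geq1}\chi_{12}(r)\,r\,\Gamma\left(-\tfrac12;\tfrac{\pi r^2y}6\right)q^{-\frac{r^2}{24}}.
\end{align*}
By Corollary \ref{cor:trans} and \eqref{eq:W}, the function $W\Fh$ has period $1$ in $z$ and is multiplied by $z$ under $(u,z)\mapsto(\frac uz,-\frac1z)$. Hence $\eta M$ transforms with weight $2$ under $\SL_2(\Z)$. The formulas above show that $\eta M$ is bounded as $y\to\infty$. They also show that $y^{3/2}\partial_{\bar z}M$ is a constant multiple of $\eta(-\bar z)$, so that $\Delta_{3/2}M=0$. Replacing $z$ by $24z$ and dividing by $\eta(24z)$, we conclude that
\[
\mathcal M(z):=M(24z)
\]
is a weak Maass form of weight $\frac32$ on $\Gamma_0(576)$ with character $\chi_{12}$. Its holomorphic part is $M^+(24z)$. This is the form of \cite{B1}, with signs as in \cite[Corollary 1.2]{B3}.

\subsection{Higher moments}
Let $H:=\partial_u^2+12\pi i\,\partial_z=\partial_u^2-24\pi^2\delta$. We have $HK=0$, since
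\[
\partial_u^2K=\left(\frac{6\pi i}{z}-\frac{36\pi^2u^2}{z^2}\right)K=-12\pi i\,\partial_zK.
\]
This has two consequences. First, $H$ kills the integral in the definition of $\Fh$, because $\partial_z\bar z=0$. Thus $H\Fh=HF$. Second, the chain rule gives
\[
H(\phi^*)=z^{-2}(H\phi)^*
\]
for $\phi$ holomorphic in $u$ and smooth in $z$. Indeed, the two remaining terms are $\phi$ and $\partial_u\phi$, evaluated at $(\frac uz;-\frac1z)$, with the coefficients $HK=0$ and $\frac2z\partial_uK-\frac{12\pi iu}{z^2}K=0$.

Applying $H$ to $\Fh^*=i\Fh$, we obtain $(HF)^*=iz^2HF$. By \eqref{eq:W}, the coefficient of $u^{2j-1}$ in $W\cdot HF$ transforms with weight $2j+2$ under $z\mapsto-\frac1z$. It is also a power series in $q$, so it is a modular form of level one. Dividing by $W$, we see that every Laurent coefficient of $HF$ lies in $\mathcal X$. That is,
\[
2j(2j+1)F_{j+1}-24\pi^2\delta F_j\in\mathcal X .
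\]
Since $\delta\mathcal X\subset\mathcal X$ and $F_1+4\pi^2M^+\in\mathcal X$, it follows that
\begin{equation}\label{eq:Fj}
F_j\equiv-4\pi^2\,\frac{(24\pi^2\delta)^{j-1}}{(2j-1)!}\,M^+\pmod{\mathcal X}\qquad(j\geq1).
\end{equation}

Finally,
\[
\frac{\sin(\pi u)}{\pi}F(u;z)=\sum_{k\geq0}\frac{(2\pi iu)^{2k}}{(2k)!}\sum_{n\geq0}N_{2k}(n)\,q^{n-\frac1{24}},
\]
and $\eta_{2k}$ is $N_{2k}/(2k)!$ plus a linear combination of lower even moments. Therefore $q^{-1/24}R_{k+1}(q)$ is a linear combination of $F_0,\dots,F_k$ in which $F_k$ has a nonzero coefficient. By \eqref{eq:Fj} it is congruent modulo $\mathcal X$ to a polynomial in $\delta$ of degree $k-1$ applied to $M^+$. Replacing $z$ by $24z$ and using Lemma \ref{lem:X} completes the proof. \qed

\begin{remark}
Summing \eqref{eq:Fj}, with $\rho^2:=-24\delta$, gives
\[
q^{-\frac1{24}}R\left(e^{2\pi iu};q\right)\equiv-4\sin(\pi u)\,\frac{\sin(\pi\rho u)}{\rho}\,M^+\pmod{\mathcal X[[u]]}.
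\]
Its Taylor coefficients yield the explicit operators of \cite[Proposition 7.1]{BGM}.
\end{remark}

\section{Proof of Theorem \ref{thm:cong}}\label{sec:cong}

\subsection{Reduction to ordinary ranks}
The only fact that we need about the full rank is a theorem of Andrews \cite{An}. With $X_i:=x_i+x_i^{-1}$, the $q$-coefficients of
\begin{equation}\label{eq:andrews}
\sum_{i=1}^k\frac{R(x_i;q)}{\prod_{l\neq i}(X_i-X_l)}
\end{equation}
are Laurent polynomials in the $x_i$. After setting $x_i=w^i$, the coefficient of $w^mq^n$ is the number of $k$-marked Durfee symbols of size $n$ and full rank $m$.

Let $N(b,c;n)$ count the partitions of $n$ with rank $b$ modulo $c$.

\begin{lemma}\label{lem:period}
There is an integer $c\geq1$, depending only on $k$, $t$, and $Q^j$, such that each $NF_k(r,t;n)$ is congruent modulo $Q^j$ to an integral linear combination of the numbers $N(b,c;n)$ with $0\leq b<c$.
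\end{lemma}

\begin{proof}
For $m\in\Z$, define $C_m\in\Z[X]$ by $C_m(w+w^{-1})=w^m+w^{-m}$. Let $d_m$ be the coefficient of $X^{k-1}$ in the remainder of $C_m$ modulo $\Pi:=\prod_i(X-X_i)$. By Lagrange interpolation, the coefficient of $q^n$ in \eqref{eq:andrews} is $\frac12\sum_mN(m,n)d_m$. Since $\Pi$ is monic, we may specialize $x_i=w^i$ in the finite ring $\mathcal A:=(\Z/Q^j\Z)[w]/(w^t-1)$. This gives
\[
\sum_{r=0}^{t-1}NF_k(r,t;n)\,w^r=\frac12\sum_{m\in\Z}N(m,n)\,d_m\qquad\text{in }\mathcal A .
\]
The recurrence $C_{m+1}=XC_m-C_{m-1}$ can be run in both directions, so $C_m$ is periodic in the finite ring $\mathcal A[X]/(\Pi)$. Take $c$ to be a period.
\end{proof}

\subsection{A twisted lattice sum}
We next need the modularity of the rank at roots of unity, which is due to Bringmann and Ono \cite{BO}. It also follows from Lemma \ref{lem:theta}, through a formula of the type found in \cite{ES}.

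\begin{prop}\label{prop:twist}
Let $\alpha=\frac ac$ with $0<a<c$, and put
\[
G(z):=F(\alpha;z)-2\sqrt\pi\sum_{r\geq1}\chi_{12}(r)\sin(\pi r\alpha)\,\Gamma\left(\tfrac12;\tfrac{\pi r^2y}{6}\right)q^{-\frac{r^2}{24}}.
\]
Then $G(24z)$ transforms with weight $\frac12$ under $\Gamma_1(576c^2)$, and grows at most linear exponentially at the cusps.
\end{prop}

\begin{proof}
Multiply
\[
\frac{e^{-T\mu^2}}{\mu}=\frac1\mu-\int_0^T\mu e^{-s\mu^2}ds
\]
by $(-1)^{m+n}q^{3m^2/2}$. Sum over $n$, pairing each even $n$ with $n+1$, and then sum over $m$. Under the integral sign, each pair is an integral of $q^{3m^2/2}(1-2s\mu^2)e^{-s\mu^2}$ over a unit interval in $n$, up to sign. By \eqref{eq:bound}, which holds for real $n$, the absolute values of the pairs add up to $O(s^{-1/2})$. We may thus exchange sum and integral. Using \eqref{eq:phase}, the first equality in \eqref{eq:pf}, and Lemma \ref{lem:theta}, we find that
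\[
\sum_{\lambda\in\Lambda}\varepsilon(\lambda)\,e^{-3\pi im\alpha}\,\frac{e^{-T|\mu|^2}}{\mu}
=\eta(z)F(\alpha;z)+\int_0^T\partial_\alpha\Theta_\alpha(s)\,\frac{ds}{2s}=\eta(z)G(z).
\]
With $\nu=c\mu$, the left side has the form $\sum_{0\neq\nu\in\Lambda}\psi(\nu)\,\nu^{-1}e^{-T|\nu|^2/c^2}$, where $\psi$ depends only on the coordinates of $\nu$ modulo $2c^2$. Any such sum is $O(\sqrt y)$ as $y\to\infty$. The weight one action of a matrix in $\SL_2(\Z)$ merely changes the basis of $\Lambda$, and so preserves this form. If the matrix lies in $\Gamma(2c^2)$, it preserves $\psi$ as well. Since $\eta G$ has period $1$, it transforms with weight one under $\Gamma_1(2c^2)$. Now replace $z$ by $24z$ and divide by $\eta(24z)$.
\end{proof}

Recall that if $g$ transforms with half-integral weight under $\Gamma_1(N)$, where $4\mid N$, then its translates $g(z+\frac lD)$ transform under $\Gamma_1(ND^2)$. The same then holds for the part of its Fourier expansion with exponents in a given class modulo $D$.

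Fix $p\in\{5,7\}$ with $p\neq Q$, and let $\zeta:=e^{2\pi i/c}$. For $0\leq a<c$, let $f_a$ be the part of $q^{-1}R(\zeta^a;q^{24})$ with exponents congruent to $2$ modulo $p$. Since $-r^2\not\equiv2\pmod p$, this restriction removes the non-holomorphic terms in Proposition \ref{prop:twist}. For $a=0$ we are restricting $1/\eta(24z)$. Hence each $f_a$ is a weakly holomorphic modular form of weight $\pm\frac12$ on $\Gamma_1(576c^2p^2)$, with coefficients in $\Z[\zeta]$.

\subsection{Congruences for modular forms}
The rest of the argument follows the method of Ono \cite{On} and Treneer \cite{Tr}, as used for ranks in \cite{BO, B2}. We quote the following consequence of Serre's work on Galois representations and the Shimura correspondence (see \cite[Section 4]{BO}).

\begin{theorem}\label{thm:serre}
Consider finitely many cusp forms of half-integral weights at least $\frac52$ on groups $\Gamma_1(N)$ with $4\mid N$, whose coefficients are integers of a number field. For every $J\geq1$ there are infinitely many primes $L$ such that the Hecke operator $T(L^2)$ kills all of these forms modulo $Q^J$. In particular, their $n$-th coefficients vanish modulo $Q^J$ whenever $L^3\,\|\,n$.
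\end{theorem}

Let $S_h$ be the operator that keeps those terms of a $q$-series whose exponents have $Q$-adic valuation $h$. The next lemma is Treneer's construction \cite{Tr}. We include a proof because $Q$ may divide our level.

\begin{lemma}\label{lem:cusp}
Let $f$ be a weakly holomorphic modular form of weight $\kappa\in\frac12+\Z$ on $\Gamma_1(N)$, where $8\mid N$, with coefficients in $\Z[\zeta]$. For all large $h$ and all $J$, the series $S_hf$ is congruent modulo $Q^J$ to a cusp form as in Theorem \ref{thm:serre}.
\end{lemma}

\begin{proof}
For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$, write $f|\gamma:=(cz+d)^{-\kappa}f(\gamma z)$. Altogether the expansions of the $f|\gamma$ contain only finitely many negative exponents. Let $h\geq1$ exceed their $Q$-adic valuations. Write $N=N_0Q^v$ with $Q\nmid N_0$, and put $\ell:=v+2h+2$. Then $S_hf$ is weakly holomorphic on $\Gamma_1(NQ^\ell)$. We claim that it vanishes at every cusp $\frac ac$ with $Q^\ell\mid c$. We may assume that $c>0$.

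Let $\xi\in N_0Q^{-h-1}\Z$ and $\xi':=d^2\xi$. Then $\gamma z+\xi=\sigma\gamma(z+\xi')$, where
\[
\sigma=\begin{pmatrix}1+ac\xi'+c^2\xi\xi'&-bc(1+ad)\xi-ac\xi\xi'\\ c^2\xi'&1-ac\xi'\end{pmatrix}\in\Gamma(N).
\]
The lower right entry is $1$ modulo $8$ and modulo each prime dividing the lower left entry, so the multiplier of $\sigma$ is $1$. Its automorphy factor at $\gamma(z+\xi')$ is $(cz+d)/(c(z+\xi')+d)$, a quotient of two points of the upper half-plane. With principal branches we therefore get
\[
f(\,\cdot+\xi)|\gamma=(f|\gamma)(\,\cdot+d^2\xi).
\]
The case $\xi=N_0$ shows that $f|\gamma$ has the period $d^2N_0$, which is prime to $Q$. Now average over $\xi\in N_0Q^{-i}\Z/N_0\Z$ for $i=h$ and for $i=h+1$, and subtract. This gives $(S_hf)|\gamma=S_h(f|\gamma)$. By the choice of $h$ all exponents on the right are positive, which proves the claim.

The form $E:=\eta^{24Q^\ell}(z)/\eta^{24}(Q^\ell z)$ on $\Gamma_0(Q^\ell)$ is $1$ modulo $Q$. Its order at $\frac ac$ is a positive multiple of $Q^{2\ell}-\gcd(c,Q^\ell)^2$, so it is holomorphic and vanishes at all the remaining cusps. For large $i$, the product $E^{Q^i}S_hf$ is the required cusp form.
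\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cong}]
Take $c$ as in Lemma \ref{lem:period}, and let $J$ be $j$ plus the $Q$-adic valuation of $c$. Apply Lemma \ref{lem:cusp} to $f_0,\dots,f_{c-1}$ with a common $h$, and let $L\nmid6pQ$ be one of the primes given by Theorem \ref{thm:serre}. The conditions
\[
24n-1\equiv2\!\!\pmod p,\qquad 24n-1\equiv Q^h\!\!\pmod{Q^{h+1}},\qquad 24n-1\equiv L^3\!\!\pmod{L^4}
\]
define a progression modulo $pQ^{h+1}L^4$. For $n$ in this progression and every $a$ we have
\[
\sum_{b=0}^{c-1}N(b,c;n)\,\zeta^{ab}\equiv0\pmod{Q^J}.
\]
By orthogonality, $Q^J$ divides each $cN(b,c;n)$. Hence $Q^j$ divides each $N(b,c;n)$, and by Lemma \ref{lem:period} it divides each $NF_k(r,t;n)$. There are infinitely many choices of $L$, and none of the resulting moduli divides another.
\end{proof}

\end{document}
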